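\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hypothesis}{Hypothesis}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\dm}{d_{\min}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{Tight Time/Accuracy Trade-offs for Min-Distance Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The min-distance of two vertices in a directed graph is the smaller of their two one-way distances. We determine the running time exponent of $\rho$-approximating Min-Radius and Min-Eccentricities in weighted graphs with $m$ edges, for every constant $\rho\ne3$. The exponent is $2$ for $\rho\le2$, it is $3/2$ for $2<\rho<3$, and it is $1$ for $\rho>3$. The lower bounds assume that exhaustive search is essentially optimal for satisfiability of branching programs. They do not use the recently refuted bounded-width form of the Strong Exponential Time Hypothesis.

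In particular, ratio $2+\delta$ takes $\tO(m\sqrt n)$ time for every constant $\delta>0$, while ratio $2$ is as expensive as exact computation. The same holds for Min-Diameter under the $\forall\exists$ form of the hypothesis. This gives a conditional negative answer to the question of whether Min-Diameter has a truly subquadratic $2$-approximation.
\end{abstract}

\section{Introduction}

Diameter, radius and eccentricities can be computed in $\tO(mn)$ time by running Dijkstra's algorithm from every vertex. The basic question about these parameters is how much of this time can be saved by accepting an approximation. Abboud, Vassilevska Williams and Wang~\cite{AVW} raised the question for the \emph{min-distance} $\dm(u,v)=\min\{d(u,v),d(v,u)\}$ in directed graphs. The resulting problems are called Min-Diameter, Min-Radius and Min-Eccentricities. Since $\dm$ violates the triangle inequality, the usual approximation methods do not apply to them.

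The first truly subquadratic constant factor approximations for general graphs are due to Dalirrooyfard, Vassilevska Williams, Vyas, Wein, Xu and Yu~\cite{DVV}. In $\tO(m\sqrt n)$ time they obtain ratios $3$, $3+\delta$ and $5+\delta$ for the three problems. Chechik and Zhang~\cite{CZ} obtain $4$, $4$ and $5+\delta$ in near-linear time. Kirkpatrick~\cite{Kir} recently reached ratio $3$ for Min-Diameter in near-linear time, and asked for improvements on the other two problems.

The lower bounds in this line of work stop short of ratio $2$. Ratio $2-\delta$ needs quadratic time, under the Orthogonal Vectors conjecture for Min-Diameter~\cite{AVW,BKV} and under the Hitting Set conjecture for Min-Radius~\cite{AVW}. On acyclic graphs both problems have truly subquadratic $2$-approximations~\cite{AVW,DK}. Whether this extends to general graphs was left open (see~\cite{ADLV,BKV}), as was the question of whether time $m\sqrt n$ is optimal for any ratio.

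Some care is now needed in choosing a hardness assumption. The Strong Exponential Time Hypothesis (SETH), in its usual form for CNFs of bounded width, was refuted in October 2026; see the accounts in~\cite{KPSXZ,Wit}. The form for CNFs of unrestricted width is not known to be false~\cite{KPSXZ}. We use a still weaker assumption, of the kind proposed by Abboud, Hansen, Vassilevska Williams and Williams~\cite{AHVW}.

\begin{hypothesis}[BP-SETH]
There is no $\gamma>0$ for which a randomized algorithm decides satisfiability of branching programs with $N$ variables and $S$ nodes in time $2^{(1-\gamma)N}S^{O(1)}$.
\end{hypothesis}

A CNF or a De Morgan formula has a branching program of linear size, so the corresponding statement for either class implies BP-SETH. For Min-Diameter we use the branching program version of the $\forall\exists$-SETH of~\cite{ABHS2}.

\begin{hypothesis}[$\forall\exists$-BP-SETH]
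There is no $\gamma>0$ for which a randomized algorithm decides $\forall a\,\exists b\;\cB(a,b)=1$ in time $2^{(1-\gamma)N}S^{O(1)}$, where $\cB$ is a branching program with $S$ nodes and $a,b\in\{0,1\}^{N/2}$.
\end{hypothesis}

\subsection{Our Results}

The main results are two lower bounds. All theorems concern directed graphs with positive integer weights polynomial in $n$. The first says that ratio $2$ itself is out of reach.

\begin{theorem}\label{thm:two}
Let $\gamma>0$. Under BP-SETH, there is no $O(m^{2-\gamma})$ time $2$-approximation for Min-Radius or Min-Eccentricities. Under $\forall\exists$-BP-SETH, there is none for Min-Diameter.
\end{theorem}

The second says that time $m\sqrt n$ is necessary on sparse graphs for every ratio below $3$.

\begin{theorem}\label{thm:three}
Let $\gamma>0$ and $\rho<3$. Under BP-SETH, there is no $O(m^{3/2-\gamma})$ time $\rho$-approximation for Min-Radius or Min-Eccentricities.
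\end{theorem}

The reductions are deterministic, so the deterministic forms of the hypotheses suffice to exclude deterministic algorithms. To show that neither the ratios nor the exponents can be raised, we give matching algorithms.

\begin{theorem}\label{thm:alg}
For any constant $0<\delta<1$, all min-eccentricities can be approximated with high probability within a factor $2+\delta$ in $\tO(m\sqrt n/\delta^2)$ time, and within a factor $3+\delta$ in $\tO(m/\delta^2)$ time.
\end{theorem}

The smallest and largest estimates approximate Min-Radius and Min-Diameter. Define the \emph{exponent} of a problem as the infimum of all $c$ for which it has a randomized $O(m^c)$ time algorithm.

\begin{corollary}
Under BP-SETH, $\rho$-approximate Min-Radius and $\rho$-approximate Min-Eccentricities both have the following exponents.
\[
\begin{array}{c|ccc}
\text{ratio}&1\le\rho\le2&2<\rho<3&\rho>3\\\hline
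\text{exponent}&2&3/2&1
\end{array}
\]
Under $\forall\exists$-BP-SETH, Min-Diameter has a truly subquadratic $\rho$-approximation if and only if $\rho>2$.
\end{corollary}

We do not settle the single ratio $\rho=3$ for the first two problems, or the exponent of Min-Diameter for $2<\rho<3$. Both lower bounds use edge weights.

\subsection{Our Techniques}

\subparagraph*{Straight paths.}
We build a DAG with about $M$ edges and $M$ pairs $(\sigma_a,\tau_a)$, such that $\sigma_a$ reaches $\tau_a$ exactly when one of $M$ witnesses $b$ satisfies $\cB(a,b)=1$. Strict convexity forces a path to use the same $b$ throughout. This use of convexity goes back to Behrend~\cite{Beh}. Hesse~\cite{Hes} used it to build graphs with unique paths, and Abboud, Bringmann, Hermelin and Shabtay~\cite{ABHS1} used it to enforce consistency in a reduction to Subset Sum.

\subparagraph*{Making the gadget near to the center.}
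In a min-distance instance, every internal vertex of the DAG must also be near the intended center. The obvious edges for this create shortcuts that destroy any gap above $2$. We give two ways around this. One computes a cut separating $\sigma_a$ from $\tau_a$, for all $a$ at once, with a graph of about the same size. The other makes the dangerous connections depend on the existence of a witness.

\subparagraph*{Pivots.}
The algorithms split the vertices by their direction from a pivot, as in~\cite{DVV}. The first prunes its searches with short lists of pivots, an idea from directed girth approximation~\cite{CLRS,DV}. The second recurses on overlapping subgraphs that preserve short paths, as in~\cite{CZ,Kir}.

\subsection{Notation}

The min-eccentricity of $v$ is $\eps(v)=\max_u\dm(u,v)$. Its minimum over $v$ is the min-radius and its maximum is the min-diameter. A $\rho$-approximation of $x$ is a number in $[x,\rho x]$. We assume $m\ge n-1\ge1$, since all min-eccentricities are infinite in a disconnected graph. We write $[Q]=\{0,\dots,Q-1\}$, and $\tO$ hides polylogarithmic factors.

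A \emph{network} for a relation $\mathcal R\subseteq X\times Y$ is a DAG with an entry for each $x\in X$ and an exit for each $y\in Y$, such that the entry of $x$ reaches the exit of $y$ exactly when $(x,y)\in\mathcal R$. Networks placed in parallel give the union of their relations. To \emph{attach} a network with weights $(\alpha,\beta)$ to a graph containing $X$ and $Y$, we give its edges weight $0$, and add an edge of weight $\alpha$ from each $x$ to its entry and an edge of weight $\beta$ from each exit to its $y$.

When some vertices are designated as \emph{main}, a \emph{segment} is a nonempty walk between main vertices with no main vertex in its interior.

\subsection{Organization}

Section~\ref{sec:over} outlines the reductions and Section~\ref{sec:gad} builds their common gadget. Sections~\ref{sec:two} and~\ref{sec:three} prove the lower bounds, and Section~\ref{sec:alg} gives the algorithms.

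\section{Overview of the Reductions}\label{sec:over}

Both graphs contain pairs of \emph{terminals} $s_a,t_a$. If $a$ has a witness, then $s_a$ is near every vertex. Otherwise $s_a$ is far from $t_a$.

\subsection{Ratio two}

We connect $s_a$ to $t_a$ through the gadget by a path of length $R$. The gadget also connects $s_{a'}$ to $t_a$ for $a'\ne a$, and we cannot prevent this. We therefore order the terminals, join earlier ones to later ones at distance $R$, and choose weights that make moving backward through the gadget slightly longer than $R$. A step forward followed by a step backward then costs more than $2R$.

Each gadget vertex must also be within distance $R$ of $s_a$ in some direction. If $a$ has no witness, we choose the direction by the side of a cut between $\sigma_a$ and $\tau_a$. Listing these choices would take $M^2$ edges. Lemma~\ref{lem:sides} represents them with about $M$ edges.

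\subsection{Ratios below three}

To force length $3R$ we must remove the forward-backward detours altogether. We place $M^2$ terminal pairs in an $M\times M$ grid, each with $M$ possible witnesses. Every column has its own gadget, so backward steps stay within a column. Forward steps pass through gadgets that belong to rows. They can always change the column, but can keep it only if a witness exists. Without a witness, two steps never return to their starting point. The graph has about $M^2$ edges and encodes a search over $M^3$ assignments, which gives the exponent $3/2$.

\section{Preliminary Gadgets}\label{sec:gad}

Fix a constant $L$ and a power of two $Q$, and let $M=Q^L$. Inputs are pairs $a,b\in[Q]^L$.

A \emph{program} with $K\ge1$ rounds has a set of states in each of the layers $0,\dots,KL$, with a start state in the first layer and an accepting state in the last. For $0\le r<K$ and $1\le i\le L$, the step out of layer $rL+i-1$ reads $(a_i,b_i)$ and determines the next state. A branching program with $S$ nodes gives a program with $S$ rounds and $S$ states per layer. The state is the current node, and it advances whenever the block being read contains the variable of that node.

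The notation $O^*$ hides factors polynomial in $K$, the number of states and $\log Q$, of degree depending only on $L$. Each graph below can be built within the $O^*$ bound given for its size. Fix a program $\cB$. Call $a$ \emph{good} if $\cB$ accepts $(a,b)$ for some $b$, and \emph{bad} otherwise.

\subsection{Straight paths}

The DAG $\Gamma=\Gamma(\cB)$ has the vertices $(\ell,z,E,f)$, where
\[
0\le\ell\le(K+1)L,\qquad z\in\{0,\dots,(K+1)Q\}^L,\qquad 0\le E\le KLQ^2
\]
are integral and $f$ is a state of layer $\min\{\ell,KL\}$. Let $\ell=rL+i-1$ with $0\le r\le K$ and $1\le i\le L$. For each $v\in[Q]$ there is the following edge to layer $\ell+1$, provided its head is in range.
\begin{itemize}
\item If $r<K$, a \emph{forward step} updates $f$ as if the program read $((z_i-rv)\bmod Q,\;v)$. It then adds $v$ to $z_i$ and $v^2$ to $E$.
\item If $r=K$ and $f$ is accepting, a \emph{closing step} subtracts $Kv$ from $z_i$ and $Kv^2$ from $E$.
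\end{itemize}
Let $\sigma_a=(0,a,0,\mathrm{start})$ and $\tau_a=((K+1)L,a,0,\mathrm{accept})$. The size of $\Gamma$ is $O^*(Q^{L+3})$.

In a given layer, coordinate $i$ is \emph{fresh} if it has had no step, \emph{closed} if it has had its closing step, and \emph{moving} otherwise. No layer has both fresh and closed coordinates. For a moving coordinate, let $r_i\ge1$ be its number of forward steps so far. A vertex $g=(\ell,z,E,f)$ is \emph{aligned} with $a$ if $z_i=a_i$ for all fresh and all closed $i$. Its \emph{slack} is then
\[
\Delta_a(g)=E-\sum_{i\text{ moving}}\frac{(z_i-a_i)^2}{r_i}.
\]
Both $\sigma_a$ and $\tau_a$ are aligned with $a$ and have slack $0$.

\begin{lemma}\label{lem:straight}
Consider a path from $g$ to $g'$, both aligned with $a$. Then $\Delta_a(g)\le\Delta_a(g')$. If equality holds, the path is \emph{straight}: for each $i$, the ratio $b_i=(z_i-a_i)/r_i$ is the same at all its vertices where $i$ is moving, and every forward step on coordinate $i$ reads $(a_i,b_i)$.
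\end{lemma}

\begin{proof}
At any vertex of the path, a fresh coordinate has its value from $g$ and a closed coordinate has its value from $g'$. So all vertices of the path are aligned. Consider a step on coordinate $i$, and let $y=z_i-a_i$ before the step.

If $i$ is fresh, then $y=0$ and the slack does not change. In a closing step, alignment of the head forces $y=Kv$, and the slack changes by $-Kv^2+y^2/K=0$. Any other step has $r_i=r\ge1$ and changes the slack by
\[
v^2+\frac{y^2}{r}-\frac{(y+v)^2}{r+1}=\frac{(y-rv)^2}{r(r+1)}\ge0 .
\]
If the total change is $0$, every forward step has $y=rv$. Such a step reads $(a_i,v)$. The ratio equals $v$ after it, and also before it if $i$ was already moving.
\end{proof}

\begin{lemma}\label{lem:gadget}
The vertex $\sigma_a$ reaches $\tau_a$ if and only if $a$ is good.
\end{lemma}

\begin{proof}
If $\cB$ accepts $(a,b)$, use $v=b_i$ in every step on coordinate $i$. This path stays in range and ends at $\tau_a$. Conversely, every path from $\sigma_a$ to $\tau_a$ is straight by Lemma~\ref{lem:straight}, so it follows an accepting run on some input $(a,b)$.
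\end{proof}

\subsection{Cuts with small networks}

\begin{lemma}\label{lem:sides}
There are sets $A_a,B_a\subseteq V(\Gamma)$, for $a\in[Q]^L$, with the following properties.
\begin{enumerate}
\item $A_a\cup B_a=V(\Gamma)$, and $A_a$ contains every vertex reachable from $\sigma_a$.
\item If $a$ is bad, then $A_a\cap B_a=\emptyset$ and no vertex of $A_a$ reaches $\tau_a$.
\item The relations $\{(a,g):g\in A_a\}$ and $\{(g,a):g\in B_a\}$ have networks of size $O^*(Q^{L+5})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $g=(\ell,z,E,f)$ is \emph{on a line} if it is aligned with $a$, its slack is $0$, $\ell\le KL$, and $b_i=(z_i-a_i)/r_i$ belongs to $[Q]$ for every moving $i$. The first $\ell$ steps of $\cB$ read only the moving coordinates, so $a$ and these $b_i$ determine a state $f_a(g)$ of layer $\ell$. Partition $V(\Gamma)$ into four sets:
\begin{itemize}
\item $\cD_a$: vertices with a closed coordinate $z_i\ne a_i$, and aligned vertices of positive slack;
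\item $\cY_a$: vertices on a line with $f=f_a(g)$;
\item $\cX_a$: vertices on a line with $f\ne f_a(g)$;
\item $\cU_a$: all other vertices.
\end{itemize}
Let $A_a$ consist of $\cD_a$ and all vertices reachable from $\sigma_a$. Let $B_a=\cX_a\cup\cU_a$. Each vertex of $\cY_a$ is reached from $\sigma_a$ by a straight path, which gives property 1.

For property 2, let $a$ be bad and let $g\notin\cD_a$ be reachable from $\sigma_a$. Its fresh coordinates agree with $a$, so $g$ is aligned. By Lemma~\ref{lem:straight}, its slack is $0$ and the path to it is straight. If $\ell>KL$, this path would follow an accepting run. Hence $\ell\le KL$ and $g\in\cY_a$. Thus $A_a=\cD_a\cup\cY_a$, which is disjoint from $B_a$. No vertex of $\cD_a$ reaches $\tau_a$, by Lemma~\ref{lem:straight} and because closed coordinates never change. No vertex of $\cY_a$ does, by Lemma~\ref{lem:gadget}.

We prove property 3 in three parts.

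\medskip\noindent\textbf{The sets $\cD_a$ and $\cU_a$.}
Given $(\ell,E,f)$, membership in either set can be decided in one pass over $(a_1,z_1),\dots,(a_L,z_L)$. The memory consists of $O(1)$ flags and a partial sum of the terms $(z_i-a_i)^2/r_i$. The $r_i$ take at most two values, so the memory has $O^*(Q^2)$ possible contents.

Create a vertex for each choice of $(\ell,E,f)$, an index $0\le i\le L$, a tuple $(z_1,\dots,z_i,a_{i+1},\dots,a_L)$ and a memory content. An edge replaces $a_{i+1}$ by an arbitrary $z_{i+1}$ and updates the memory. The entry of $a$ points to all vertices with $i=0$, tuple $a$ and the initial memory. An accepting vertex with $i=L$ points to the exit of $(\ell,z,E,f)$. This network has $O^*(Q^{L+4})$ vertices and $O^*(Q^{L+5})$ edges. For $\cU_a$ we reverse it.

\medskip\noindent\textbf{The vertices reachable from $\sigma_a$.}
A copy of $\Gamma$ is a network for this relation. Together with the network for $\cD_a$, it gives the network for $A_a$.

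\medskip\noindent\textbf{The set $\cX_a$.}
We let a path continue along its line and recompute the state it should have had. Define a program $\cB'$ with $2K$ rounds. In the first $K$ rounds its state is a pair $(\ell,f)$, which never changes. In the last $K$ rounds it also simulates $\cB$ from the start. It accepts if the simulated state in layer $\ell$ differs from $f$. The start state of $\cB'$ is irrelevant.

For $g=(\ell,z,E,f)$ with $\ell\le KL$, let the entry of $g$ point to the vertex $g'=(\ell,z,E,(\ell,f))$ of $\Gamma(\cB')$. Let the exit of $a$ be the vertex $\tau'_a$ of that graph. Alignment and slack are the same for $g$ and $g'$.

If $g\in\cX_a$, extend its ratios $b_i$ arbitrarily to the fresh coordinates. Using $v=b_i$ on coordinate $i$ leads from $g'$ to $\tau'_a$. If $g\in\cY_a$, a path from $g'$ to $\tau_a'$ would be straight, so the simulated state would be $f_a(g)=f$ and $\cB'$ would reject. If $g\in\cD_a$, its slack is positive and again no such path exists. So this network relates $a$ to all of $\cX_a$ and to nothing outside $B_a$. Together with the network for $\cU_a$, it gives the network for $B_a$.
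\end{proof}

\subsection{Excluding other centers}

Let $G$ have disjoint terminal pairs $\{s_a,t_a\}$. A \emph{return at $a$} is a nonempty walk with both ends in $\{s_a,t_a\}$. The two ends may be equal. Let $G^{(2)}$ be obtained by replacing each nonterminal by two copies, and each edge by edges between all copies of its ends.

\begin{lemma}\label{lem:double}
Every terminal has the same min-eccentricity in $G^{(2)}$ as in $G$. If the nonterminals induce a DAG in $G$ and every return has length at least $X$, then $G^{(2)}$ has min-radius at least $X$.
\end{lemma}

\begin{proof}
Walks in $G^{(2)}$ project to walks of the same length in $G$, and paths lift with any choice of copies. This gives the first claim, and shows that $\dm(s_a,t_a)\ge X$. A path between the two copies of a nonterminal projects to a nonempty closed walk. This walk contains a terminal, so it can be rotated into a return. Hence the two copies have min-distance at least $X$.
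\end{proof}

Our constructions use edges of weight $0$. To remove them, replace each weight $w$ in the final graph by $n^2w+1$. A finite distance $d$ becomes a number in $[n^2d,n^2d+n]$. A gap between $R$ and $2R+1$ remains a gap of ratio greater than $2$ when $n>2$. A gap between $1$ and $3$ becomes a gap of ratio at least $3n/(n+1)$.

\section{Lower Bound for Ratio Two}\label{sec:two}

\subsection{Construction}

Identify $[Q]^L$ with $\{1,\dots,M\}$. Let $\pi:V(\Gamma)\to\{1,\dots,P\}$ be a topological numbering, and let $R=M+P+1$. The graph $G_0$ contains $\Gamma$ and terminals $s_a,t_a$ for $1\le a\le M$. A statement about $x_a$ applies to both $s_a$ and $t_a$. Here and in Section~\ref{sec:three}, edges with an index out of range are omitted.
\begin{enumerate}
\item The \emph{light} edges are $s_a\to\sigma_a$ of weight $a+\pi(\sigma_a)$, each edge $g\to g'$ of $\Gamma$ with weight $\pi(g')-\pi(g)$, and $\tau_a\to t_a$ of weight $R-a-\pi(\tau_a)$.
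\item There is a path $c_1\to\dots\to c_M$ of weight $0$, with edges $c_a\to x_a$ of weight $0$ and $x_a\to c_{a+1}$ of weight $R$.
\item A network $\Lambda^+$ for $\{(x_a,g):g\in A_a\}$ is attached with weights $(0,R)$. A network $\Lambda^-$ for $\{(g,x_a):g\in B_a\}$ is attached with weights $(R,0)$.
\item A vertex $h^+$ has edges of weight $R$ from all terminals and of weight $0$ to all of $\Lambda^+$. A vertex $h^-$ has edges of weight $0$ from all of $\Lambda^-$ and of weight $R$ to all terminals.
\end{enumerate}
The nonterminals of $G_0$ induce a DAG. For Min-Diameter we extend $G_0$ to a graph $G_1$.
\begin{enumerate}\setcounter{enumi}{4}
\item Add a path $k_P\to\dots\to k_1$ of weight $0$. For $g\in V(\Gamma)$, add $g\to k_{\pi(g)-1}$ of weight $0$ and $k_{\pi(g)}\to g$ of weight $R$. Add $c_M\to k_P$ and $h^+\to k_P$ of weight $0$.
\item Add edges of weight $R$ to $h^+$ from every other vertex, and from $h^-$ to every other vertex.
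\end{enumerate}
Light edges have weight at least $1$. Whenever they exist, light paths have the lengths
\begin{equation}\label{eq:light}
s_a\rightsquigarrow g:\ a+\pi(g),\qquad
g\rightsquigarrow t_a:\ R-a-\pi(g),\qquad
s_a\rightsquigarrow t_{a'}:\ R+a-a'.
\end{equation}

\subsection{Analysis}

\begin{lemma}\label{lem:yes2}
If $a$ is good, then $\eps(x_a)\le R$ in $G_0$. If every $a$ is good, then $G_1$ has min-diameter at most $R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gadget} and~\eqref{eq:light}, $d(s_a,t_a)\le R$. Item 2 puts $x_a$ within min-distance $R$ of all terminals with other indices and of all $c_{a'}$. Item 3 does so for $V(\Gamma)=A_a\cup B_a$, and item 4 for $\Lambda^\pm$ and $h^\pm$.

In $G_1$, let $H^+=\{h^+,k_1,\dots,k_P\}\cup\Lambda^+$ and $H^-=\{h^-\}\cup\Lambda^-$. Every vertex has distance at most $R$ to each vertex of $H^+$ and from each vertex of $H^-$. The remaining pairs of nonterminals lie in $V(\Gamma)\cup\{c_1,\dots,c_M\}$. Two vertices of $\Gamma$ are joined at distance $R$ through the $k$-path. Two $c$-vertices are joined at distance $0$. Finally, $d(c_a,g)\le R$ through $c_M$ and $k_P$.
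\end{proof}

\begin{lemma}\label{lem:no2}
If $a$ is bad, every return at $a$ in $G_1$, and hence in $G_0$, has length at least $2R+1$.
\end{lemma}

\begin{proof}
Let the main vertices be the terminals and $V(\Gamma)$. Call a segment \emph{long} if it has length at least $2R$ and an end in $\Gamma$.

Every edge into $h^+$ has weight $R$, and every edge leaving $H^+$ has weight $R$ and ends in $\Gamma$. So a segment through $h^+$ is long. Likewise, every edge out of $h^-$ has weight $R$, and every edge entering $H^-$ has weight $R$ and starts in $\Gamma$. So a segment through $h^-$ is long. Any other segment using $c_M\to k_P$ is long as well. Each remaining segment is a light edge or is \emph{heavy}, meaning that it has length $R$ and one of the forms
\[
x_i\rightsquigarrow x_j\ (i<j),\qquad
x_i\rightsquigarrow g\ (g\in A_i),\qquad
g\rightsquigarrow x_i\ (g\in B_i),\qquad
g\rightsquigarrow g'\ (\pi(g')<\pi(g)).
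\]

Split a return at $a$ into segments. All have length at least $1$. A long segment cannot be the whole return, so we may assume there is none.

\medskip\noindent\textbf{Case 1: no heavy segment.}
The return is a light path from $s_a$ to $t_a$. This contradicts Lemma~\ref{lem:gadget}.

\medskip\noindent\textbf{Case 2: at least two heavy segments.}
We are done unless there are exactly two segments. Their common vertex is not a terminal, since its index would be both larger and smaller than $a$. It is not in $\Gamma$, since $A_a\cap B_a=\emptyset$.

\medskip\noindent\textbf{Case 3: exactly one heavy segment.}
The light part before it is empty, or leads from $s_a$ to some $g\in A_a$ or to some $t_{a'}$. The light part after it is empty, or leads to $t_a$ from some $g'\in V(\Gamma)$ or from some $s_{a''}$. By~\eqref{eq:light}, the total lengths are as follows.
\[
\begin{array}{c|ccc}
\text{before}\,\backslash\,\text{after}&\text{empty}&g'\rightsquigarrow t_a&s_{a''}\rightsquigarrow t_a\\\hline
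\text{empty}&\text{impossible}&\text{impossible}&2R+a''-a\\
s_a\rightsquigarrow g&\text{impossible}&2R+\pi(g)-\pi(g')&2R+\pi(g)+a''\\
s_a\rightsquigarrow t_{a'}&2R+a-a'&3R-a'-\pi(g')&3R+a''-a'
\end{array}
\]
The impossible entries would require, in reading order, that $a<a$, that a vertex of $A_a$ reaches $\tau_a$, and that $g\in A_a\cap B_a$. In the other entries, the form of the heavy segment gives $a''>a$, $\pi(g)>\pi(g')$, $a>a'$ and $a''>a'$ wherever these differences occur. Also $a'+\pi(g')\le R-1$. So every entry is at least $2R+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume $\gamma<1$. Fix $L\ge20/\gamma$. Add $O(1)$ dummy variables so that $a$ and $b$ each have $L\log_2Q$ bits, and thus $2^N=Q^{2L}$.

By Lemmas~\ref{lem:double}, \ref{lem:yes2} and~\ref{lem:no2}, the min-radius of $G_0^{(2)}$ is at most $R$ if some $a$ is good, and at least $2R+1$ otherwise. The min-diameter of $G_1$ is at most $R$ if every $a$ is good, and at least $2R+1$ otherwise. A $2$-approximation distinguishes these cases, also after the weights are made positive.

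Both graphs have size $O^*(Q^{L+5})$. An $O(m^{2-\gamma})$ time algorithm would therefore decide the instance in time
\[
O^*\big(2^{N(1+5/L)(1-\gamma/2)}\big)\le 2^{(1-\gamma/4)N}S^{O(1)}.\qedhere
\]
\end{proof}

\section{Lower Bound for Ratios Below Three}\label{sec:three}

\subsection{Construction}

Split the variables of the branching program into three parts $i,j,b\in[Q]^L$, and again identify $[Q]^L$ with $\{1,\dots,M\}$. Call the cell $(i,j)$ \emph{good} if $(i,j,b)$ is accepted for some $b$. We call $i$ its row and $j$ its column, and we order cells lexicographically.

We first \emph{complete} the gadget of Section~\ref{sec:gad}. For each bit position $\beta$ and bit $y$, add a vertex $(\beta,y)$. It has an edge from every $\sigma_a$ such that bit $\beta$ of $a$ is $y$, and an edge to every $\tau_{a'}$ such that bit $\beta$ of $a'$ is not $y$. Now $\sigma_a$ reaches $\tau_{a'}$ whenever $a\ne a'$, and Lemma~\ref{lem:gadget} still holds. Fixing $i$, or fixing $j$, gives completed gadgets of size $O^*(Q^{L+3})$:
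\begin{align*}
\mathrm{Row}_i:&\quad \sigma_j\text{ reaches }\tau_{j'}\iff j\ne j'\text{ or }(i,j)\text{ is good},\\
\mathrm{Col}_j:&\quad \sigma_i\text{ reaches }\tau_{i'}\iff i\ne i'\text{ or }(i,j)\text{ is good}.
\end{align*}

The graph $G$ has terminals $s_{ij},t_{ij}$ for each cell, and $x_{ij}$ stands for both. It has five parts.
\begin{enumerate}
\item \emph{Columns.} Let $\Gamma_j$ be a copy of $\mathrm{Col}_j$. Add $s_{ij}\to\sigma_i(\Gamma_j)$ of weight $0$ and $\tau_i(\Gamma_j)\to t_{ij}$ of weight $1$.

\item \emph{Paths from earlier cells.} Let $I_i$ consist of a copy of $\mathrm{Row}_i$ and a path $e_{i1}\to\dots\to e_{iM}$. Add vertices $p_{ij}$ and the edges
\begin{align*}
\text{weight }0:&\quad x_{ij}\to p_{i+1,j},\quad p_{ij}\to p_{i+1,j},\quad p_{ij}\to\sigma_j(I_i),\quad x_{ij}\to e_{i,j+1};\\
\text{weight }1:&\quad \tau_j(I_i)\to s_{ij},\quad e_{ij}\to s_{ij}.
\end{align*}

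\item \emph{Paths to later cells.} Let $O_i$ consist of a copy of $\mathrm{Row}_i$ and a path $\bar e_{i1}\to\dots\to\bar e_{iM}$. Add vertices $q_{ij}$ and the edges
\begin{align*}
\text{weight }1:&\quad s_{ij}\to\sigma_j(O_i),\quad s_{ij}\to\bar e_{ij};\\
\text{weight }0:&\quad \tau_j(O_i)\to q_{ij},\quad q_{ij}\to q_{i+1,j},\quad q_{ij}\to x_{i+1,j},\quad q_{ij}\to p_{i+1,j},\quad \bar e_{ij}\to x_{i,j+1}.
\end{align*}

\item \emph{Networks.} Attach with weights $(0,1)$ a network $\Lambda^+$. It relates $s_{ij}$ to all of $\Gamma_{j'}$ when $j'\ne j$ or $(i,j)$ is good, and to all of $I_{i'}$ when $i'\ne i$ or $(i,j)$ is good. Attach with weights $(1,0)$ a network $\Lambda^-$. It relates all of $O_{i'}$ to $s_{ij}$ when $i'\ne i$ or $(i,j)$ is good.

\item \emph{Hubs.} A vertex $h^+$ has edges of weight $1$ from all $s_{ij}$ and of weight $0$ to all of $\Lambda^+$. A vertex $h^-$ has edges of weight $0$ from all of $\Lambda^-$ and of weight $1$ to all $s_{ij}$.
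\end{enumerate}
All edges inside $\Gamma_j$, $I_i$ and $O_i$ have weight $0$.

The networks are built from further copies of the gadgets. For the first relation of $\Lambda^+$, take a new copy of each $\mathrm{Row}_i$, and let the entry of $s_{ij}$ point to its $\sigma_j$. The vertices $\tau_{j'}$ of all these copies point to one collecting vertex for $j'$, which points to the exits of all vertices of $\Gamma_{j'}$. The second relation is built in the same way from copies of the $\mathrm{Col}_j$. For $\Lambda^-$, the entries of all vertices of $O_{i'}$ point to a collecting vertex for $i'$. This points to $\sigma_{i'}$ in a new copy of each $\mathrm{Col}_j$, whose vertex $\tau_i$ points to the exit of $s_{ij}$.

There are $6M$ gadgets in all, so $G$ has size $O^*(Q^{2L+3})$. The nonterminals induce a DAG, because each of the following parts is acyclic and edges between them go from left to right:
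\[
h^+,\quad\Lambda^+,\quad\textstyle\bigcup_j\Gamma_j,\quad\bigcup_iO_i,\quad\{q_{ij}\},\quad\{p_{ij}\},\quad\bigcup_iI_i,\quad\Lambda^-,\quad h^-.
\]

\subsection{Analysis}

\begin{lemma}\label{lem:yes3}
If $(i,j)$ is good, then $\eps(s_{ij})\le1$.
\end{lemma}

\begin{proof}
Write $s=s_{ij}$. In $\mathrm{Row}_i$, every $\sigma_{j'}$ reaches $\tau_j$ and $\sigma_j$ reaches every $\tau_{j'}$. Hence $d(p_{ij'},s)\le1$ and $d(s,q_{ij'})\le1$ for every $j'$.

For $i'<i$, the vertices $x_{i'j'}$, $p_{i'j'}$ and $q_{i'j'}$ reach $p_{ij'}$ at distance $0$. For $i'>i$, they are reached from $q_{ij'}$ at distance $0$. The other cells of row $i$ are joined to $s$ through the $e$-path or the $\bar e$-path, and $d(s,t_{ij})\le1$ through $\Gamma_j$. Item 4 covers every $\Gamma_{j'}$, $I_{i'}$ and $O_{i'}$, and item 5 covers the rest.
\end{proof}

\begin{lemma}\label{lem:no3}
If no cell is good, every return has length at least $3$.
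\end{lemma}

\begin{proof}
Let the main vertices be the terminals. The table lists all segments, from a cell $(i,j)$ to a cell $(i',j')$, by the parts they traverse.
\[
\begin{array}{l|c|l}
\text{route}&\text{length}&\text{constraint}\\\hline
\Gamma_j&1&\text{from }s_{ij}\text{ to }t_{i'j},\text{ with }i'\ne i\\
(p,I)\text{ or }(O,q)&1&i'>i\text{ and }j'\ne j\\
e\text{ or }\bar e&1&i'=i\text{ and }j'>j\\
(O,q,p,I)&2&i'>i\\
(\Lambda^+,\Gamma_{j'})&2&j'\ne j\\
(\Lambda^+,I)\text{ or }(O,\Lambda^-)&2&i'\ne i\\
\text{through }h^+\text{ or }h^-&3&
\end{array}
\]
Every segment of length at most $2$ changes the cell. So a return of length at most $2$ consists of two segments of length $1$. Call a segment from the first line \emph{vertical}, and one from the next two lines \emph{advancing}. An advancing segment moves to a later cell in a different column.

Two advancing segments end in a later cell. An advancing and a vertical segment, in either order, end in a different column. Two vertical segments cannot be consecutive, since each starts at an $s$-terminal and ends at a $t$-terminal. Hence no such return exists.
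\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We may assume $\gamma<1/2$. Fix $L\ge5/\gamma$ and pad so that $2^N=Q^{3L}$. By Lemmas~\ref{lem:double}, \ref{lem:yes3} and~\ref{lem:no3}, the min-radius of $G^{(2)}$ is at most $1$ if the branching program is satisfiable, and at least $3$ otherwise. For large $N$, a $\rho$-approximation distinguishes these cases also after the weights are made positive. An $O(m^{3/2-\gamma})$ time algorithm would decide satisfiability in time
\[
O^*\big(2^{N(1+3/(2L))(1-2\gamma/3)}\big)\le2^{(1-\gamma/3)N}S^{O(1)}.\qedhere
\]
\end{proof}

\section{Matching Algorithms}\label{sec:alg}

A \emph{$\rho$-test} with threshold $R$ accepts every vertex with $\eps(v)\le R$ and no vertex with $\eps(v)>\rho R$. Run it for the thresholds $(1+\delta)^j$, $j\ge0$, until they exceed every finite distance. Assign to $v$ the value $\rho R$ for the least threshold $R$ that accepts it, or $\infty$ if none does. This is a $\rho(1+\delta)$-approximation that uses $\tO(1/\delta)$ tests. After rescaling $\delta$, Theorem~\ref{thm:alg} follows from a $(2+\delta)$-test in time $\tO(m\sqrt n/\delta)$ and a $(3+\delta)$-test in time $\tO(m/\delta)$.

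Fix $R$. Call two vertices \emph{near} if their min-distance is at most $R$, and \emph{far} otherwise. A \emph{level} is an integer $0\le j\le\lceil1/\delta\rceil$. Both tests keep a set $C$ of candidates and a set $T$ of targets, initially both $V$, with two invariants:
\begin{enumerate}
\item $C$ contains every vertex with $\eps(v)\le R$;
\item $\dm(s,t)\le\rho R$ for all $s\in C$ and $t\notin T$.
\end{enumerate}
A \emph{round} removes at least half of $T$. After $O(\log n)$ rounds $T$ is empty and we accept $C$. We stop early if $C$ becomes empty. Candidates are deleted only when they are far from some vertex, which maintains invariant 1.

To \emph{filter} with parameter $\eta$, sample $\Theta(\eta^{-1}\log n)$ targets, run Dijkstra's algorithm from and to them, and delete every candidate far from one of them. With high probability, each remaining candidate is far from at most $\eta|T|$ targets.

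\subsection{An $\tO(m\sqrt n/\delta)$ time $(2+\delta)$-test}

\subsubsection*{Algorithm Description}

Let $k=\lceil\sqrt n\rceil$, and let $\lambda$ be a sufficiently large multiple of $\log n$. A round has four steps.

\medskip\noindent\textbf{Step 1: pivots.}
Filter with $\eta=1/(2\lambda k)$, and let $C_0$ be the remaining candidates. Draw sequences $W_1,\dots,W_\lambda$, each of $k$ independent uniform elements of $C_0$. Let $W$ be the set of these \emph{pivots}, and compute all distances from and to $W$. Delete the candidates far from some pivot. Let $T'$ be the set of targets near all pivots.

\medskip\noindent\textbf{Step 2: signatures.}
The \emph{signature} of $v$ records, for each $w\in W$, whether $d(v,w)\le R$ and whether $d(w,v)\le R$. A target $t\in T'$ is \emph{easy} if $d(t,w)$ and $d(w,t)$ are both at most $(1+\delta)R$ for some pivot $w$. For $s\in C$, let $T(s)$ be the set of targets in $T'$ that are not easy and have the signature of $s$.

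\medskip\noindent\textbf{Step 3: lists.}
For each vertex $y$ and level $j$, build a list $A(y,j)$ as follows. Let $U_0=\{s\in C_0:d(s,y)\le j\delta R\}$. For $i=1,\dots,\lambda$, if $W_i$ contains an element of $U_{i-1}$, append the first such element $w$ to the list and let $U_i=\{s\in U_{i-1}:d(s,w)>R\}$. Otherwise let $U_i=U_{i-1}$. The sets $U_i$ are not stored. Only pivots are tested for membership, using the distances from Step 1.

\medskip\noindent\textbf{Step 4: partial searches.}
From each $s\in C$, run Dijkstra's algorithm up to distance $R$ with one change. When $y$ is extracted with label $x$, let $j=\lceil x/(\delta R)\rceil$. If $d(s,w)\le R$ for some $w\in A(y,j)$, do not relax the edges out of $y$.

\medskip
Perform Steps 3 and 4 in the reversed graph as well. Keep $s$ only if every vertex of $T(s)$ is extracted in one of its two searches. Finally, remove $T'$ from $T$.

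\subsubsection*{Analysis}

Each pivot is far from at most $|T|/(2\lambda k)$ targets, so $|T'|\ge|T|/2$.

\begin{lemma}
A round maintains both invariants with $\rho=2+\delta$.
\end{lemma}

\begin{proof}
Let $s$ survive and let $t\in T'$. Both are near every pivot. If their signatures differ at $w$, then one of them reaches $w$ within distance $R$ and the other is reached from $w$ within distance $R$. So $\dm(s,t)\le2R$. If $t$ is easy because of $w$, then $\dm(s,t)\le(2+\delta)R$ through $w$, in whichever direction $s$ is near $w$. Otherwise $t\in T(s)$, and a search found a path of length at most $R$. This gives invariant 2.

For invariant 1, it suffices by symmetry to show that the forward search extracts every $t\in T(s)$ with $d(s,t)\le R$. Suppose not. Take a shortest path from $s$ to $t$, and let $y$ be its first vertex whose edges are not relaxed. Then $y$ is extracted with label $x=d(s,y)$, and some pivot $w$ has $d(s,w)\le R$ and $d(w,y)\le x+\delta R$. Hence $d(w,t)\le(1+\delta)R$. Since $s$ and $t$ have the same signature, also $d(t,w)\le R$. So $t$ is easy, a contradiction.
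\end{proof}

\begin{lemma}\label{lem:lists}
With high probability, $|U_\lambda|<2k$ for every pair $(y,j)$.
\end{lemma}

\begin{proof}
The first round filters with $T=V$. From then on, each candidate is far from at most $k$ vertices. Condition on $W_1,\dots,W_{i-1}$, and suppose that $U=U_{i-1}$ has size at least $2k$. Each element of $U$ is near at least $|U|/2$ elements of $U$. So at least $|U|^2/4$ ordered pairs $(s,w)\in U^2$ satisfy $d(s,w)\le R$.

The sequence $W_i$ meets $U$ with probability at least $1-(1-2k/n)^k>1/2$, and its first element in $U$ is uniform in $U$. Therefore $\mathbb E|U_i|\le\frac78|U|$. Let $Z_i=|U_i|$ if $|U_i|\ge2k$, and $Z_i=0$ otherwise. Then $\mathbb EZ_\lambda\le(7/8)^\lambda n$. Markov's inequality and a union bound finish the proof.
\end{proof}

\paragraph*{Runtime analysis}
Step 1 runs Dijkstra's algorithm $\tO(\sqrt n)$ times. Step 2 sorts $n$ signatures of length $\tO(\sqrt n)$. Step 3 takes $\tO(\sqrt n)$ time for each of $O(n/\delta)$ lists.

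If the search from $s$ relaxes the edges out of $y$ at level $j$, then $s$ lies in the set $U_\lambda$ of $(y,j)$. By Lemma~\ref{lem:lists}, each edge is relaxed $O(k/\delta)$ times over all searches. To decide whether to keep $s$, we count the distinct extracted vertices of $T(s)$ and compare with $|T(s)|$. The total time is $\tO(m\sqrt n/\delta)$.

\subsection{An $\tO(m/\delta)$ time $(3+\delta)$-test}

\subsubsection*{Algorithm Description}

A round is a recursive procedure, started on $(G,C,T)$. It deletes some candidates and \emph{postpones} some targets. The postponed targets form the set $T$ of the next round. A vertex may be both a candidate and a target, and the two roles are treated separately.

A call $(H,C,T)$ receives a subgraph $H$ that preserves all distances of at most $R$ between vertices of $C\cup T$. All its searches run in $H$. It returns as soon as $C$ or $T$ is empty. Let $D$ be a sufficiently large multiple of $\log n$.
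\begin{enumerate}
\item Filter with $\eta=1/(2D)$.
\item Choose $w\in C$ uniformly and compute distances from and to $w$. Delete the candidates far from $w$ and postpone the targets far from $w$.
\item Among the remaining candidates and targets, let
\[
Z^-=\{z:d_H(w,z)>(2+\delta)R\},\qquad Z^+=\{z:d_H(z,w)>(2+\delta)R\}.
\]
These vertices are near $w$. So $d_H(z,w)\le R$ on $Z^-$ and $d_H(w,z)\le R$ on $Z^+$, and the two sets are disjoint.
\item For $Z\in\{Z^-,Z^+\}$ and a level $j$, call an edge $(y,y')$ of $H$ of weight $c$ \emph{$j$-active for $Z$} if
\[
d_H(Z,y)\le j\delta R\qquad\text{and}\qquad c+d_H(y',Z)\le(1+\delta-j\delta)R .
\]
Here distances from and to $Z$ are minima over $Z$. Let $H_Z$ consist of $Z$ and the edges that are active for $Z$ at some level. Recurse on $(H_Z,C\cap Z,T\cap Z)$.
\end{enumerate}

\subsubsection*{Analysis}

Consider a path in $H$ of length at most $R$ between vertices of $Z$. Its edge starting at distance $x$ from the beginning is active at level $\lceil x/(\delta R)\rceil$. So $H_Z$ preserves the required distances, and deletions are valid in $G$.

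\begin{lemma}
With high probability, the recursion has depth less than $D$ and postpones at most half of the targets.
\end{lemma}

\begin{proof}
We use the counting idea of~\cite[Lemma 3.1]{DVV}. Let $u=|C|$ when $w$ is chosen. The relation $d_H(z,w)\le R<d_H(w,z)$ defines a directed graph on $C$ without loops or opposite arcs. If $x>0$ vertices have in-degree above $0.9u$, then $0.9ux<x(u-x)+x^2/2$, so $x<u/5$. The same holds for out-degrees. Thus, with probability at least $3/5$, both children have at most $0.9u$ candidates. A Chernoff bound along the calls containing a fixed candidate, and a union bound over candidates, give the depth bound.

The calls at one depth have disjoint target sets. By the filter, each call postpones at most a $1/(2D)$ fraction of its targets. Summing over depths gives the second claim.
\end{proof}

\begin{lemma}
If $s$ survives the round and the target $t$ is not postponed, then $\dm(s,t)\le(3+\delta)R$.
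\end{lemma}

\begin{proof}
Take the deepest call with $s\in C$ and $t\in T$. Both are near its pivot $w$. If one lies in $Z^-$ and the other in $Z^+$, they are joined through $w$ within distance $2R$. Otherwise one of them lies in neither set, and so is within $(2+\delta)R$ of $w$ in both directions. Since the other is near $w$, the bound follows.
\end{proof}

\begin{lemma}\label{lem:overlap}
Each edge belongs to $O(1/\delta)$ calls at each depth.
\end{lemma}

\begin{proof}
Suppose an edge is $j$-active for both children of a call. Then some $z^+\in Z^+$ and $z^-\in Z^-$ have $d_H(z^+,z^-)\le(1+\delta)R$. This gives $d_H(w,z^-)\le(2+\delta)R$, contrary to the definition of $Z^-$.

Graphs and vertex sets only shrink down the recursion. So an edge that is $j$-active for a call is $j$-active for all its ancestors below the root. By considering the lowest common ancestor, we see that it is $j$-active for at most one call at each depth. There are $O(1/\delta)$ levels $j$.
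\end{proof}

\paragraph*{Runtime analysis}
A call runs Dijkstra's algorithm $O(\log^2n)$ times in its own graph. The calls at one depth have disjoint sets $C\cup T$, so by Lemma~\ref{lem:overlap} their graphs have total size $O(m/\delta)$. A round therefore takes $\tO(m/\delta)$ time. This completes the proof of Theorem~\ref{thm:alg}.

\end{document}
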